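\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title{Harnack's bound for trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harnack's bound on the number of components of a real curve is attained for
every Newton polygon. We show that this fails for real trigonometric
polynomials in two variables. We classify the parallelograms with a primitive
side for which the bound is attained. For polygons of size $n$ with few
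lattice points on the boundary, we prove that the number of contractible
components falls short of the bound by at least a constant times $n$. This
applies to spectra contained in a large disc, and to all the multiples of a
suitable polygon.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Introduction}

Throughout, $\Delta\subset\RR^2$ is a convex polygon with vertices in $\ZZ^2$
and non-empty interior, such that $\Delta=-\Delta$. We write $g=g(\Delta)$ for
the number of lattice points in its interior and $b=b(\Delta)$ for the number
on its boundary. A real trigonometric polynomial with spectrum in $\Delta$ is
a function
$$f=\sum_{(x,y)\in\Delta\cap\ZZ^2}c_{x,y}\,z^xw^y,\qquad
c_{-x,-y}=\overline{c_{x,y}},$$
on the torus $\TT^2=\{|z|=|w|=1\}$. We always assume that $0$ is a regular
value of $f$. The zero set of $f$ then consists of a finite number $s(f)$ of
circles. Those which are contractible in $\TT^2$ are called ovals, and their
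number is denoted by $p(f)$.

After a small perturbation, the zero set is the real part of a smooth curve of
genus $g$ \cite{Kh}. The theorem of Harnack and Klein therefore reads as
follows.

\begin{thm}[\cite{Ha,Kl}]\label{harnack}
If $f$ has spectrum in $\Delta$, then $p(f)\leq s(f)\leq g+1$.
\end{thm}

For polynomials with real coefficients, evaluated at real points, this bound
is always sharp. This is due to Harnack for plane curves of given degree, and
follows in general from Viro's patchworking \cite{IV}.

\begin{thm}[see \cite{Mi}]\label{split}
Let $\Pi$ be a convex lattice polygon with $g$ interior lattice points. There
is a real Laurent polynomial with Newton polygon $\Pi$ whose curve, in the
toric surface of $\Pi$, is smooth and has $g+1$ real components. Moreover $g$
of these components are contained in $(\RR^*)^2$.
\end{thm}

Bertrand \cite{Be} has shown that the corresponding statement for
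hypersurfaces fails for some polytopes of dimension at least $3$.

Trigonometric polynomials correspond to another real structure on the same
toric surface (see \cite{De}). Arnold proposed to study their topology, for a
fixed Newton polygon, in the spirit of Hilbert's sixteenth problem (see
\cite{Ar}). The first question of that kind is whether Theorem~\ref{harnack}
is sharp for every $\Delta$. It is sharp for the rectangles
$[-k,k]\times[-l,l]$, because the Cayley transform in each variable reduces
this case to Theorem~\ref{split}. To our knowledge the general question has
remained open.

We answer it negatively. Theorem~\ref{parallelogram} lists the parallelograms
with a primitive side for which $s(f)=g+1$ occurs; they all have lattice
width $2$. Theorem~\ref{main}, which is our main result, gives a quantitative
obstruction for polygons of any shape. It uses the following notion.

\begin{defn}
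Let $n,\kappa\geq1$ be real numbers. We say that $\Delta$ has size
$(n,\kappa)$ if
$$[-n,n]^2\subset\Delta\subset[-\kappa n,\kappa n]^2.$$
\end{defn}

We prove that there is $c=c(\kappa)>0$ such that, for polygons of size
$(n,\kappa)$,
$$b\leq cn\quad\Longrightarrow\quad p(f)\leq g-cn .$$
This inequality concerns the ovals only, see Remark~\ref{limits}.

\subsection{Preliminaries}

A small real perturbation of $f$ changes neither $s(f)$ nor $p(f)$, and the
real trigonometric polynomials are Zariski dense among the Laurent polynomials
with support in $\Delta$. So we assume from now on that $f$ has Newton polygon
$\Delta$ and is non-degenerate in the sense of \cite{Kh}. The curve $f=0$ in
$(\CC^*)^2$ is then smooth and irreducible. Its smooth completion $X$ has
genus $g$ and has $b$ points at infinity. A side of $\Delta$ of lattice length
$l$ and primitive inner normal $\mu$ accounts for $l$ of these points, and at
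each of them the monomial with exponent $m\in\ZZ^2$ has order
$\langle m,\mu\rangle$.

The involution $\sigma(z,w)=(1/\bar z,1/\bar w)$ is a real structure on $X$.
It exchanges the points at infinity of opposite sides, and its fixed locus
$X(\RR)$ is the zero set of $f$ in $\TT^2$. Recall that if $s(f)=g+1$, then
$X\setminus X(\RR)$ has two components, which are exchanged by $\sigma$
\cite{GH}.

On an oval, $\arg z$ has a continuous determination. Its maximum and its
minimum give two zeros of the form $dz/z$.

\begin{defn}
An oval is plain (for $z$) if it contains exactly two zeros of $dz/z$, counted
with multiplicity. These two zeros are its tips. A point of $X$ is exceptional
if it is a point at infinity, or a zero of $dz/z$ which is not a tip. The
weight $E_z$ is $b$ plus the number of zeros of $dz/z$ which are not tips,
counted with multiplicity. We define $E_w$ in the same way and put
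$E=\max(E_z,E_w)$.
\end{defn}

\begin{lem}\label{count}
We have $E\leq 6\,(g-p(f))+4b$.
\end{lem}

\begin{proof}
The form $dz/z$ has at most $b$ poles, all simple, hence at most $2g+b$ zeros.
Let $p=p(f)$ and let $p_0$ be the number of plain ovals. Then
$2p_0+3(p-p_0)\leq 2g+b$, that is, $p-p_0\leq 2(g-p)+b$. So the number of
zeros which are not tips is at most $2g+b-2p_0\leq 6(g-p)+3b$. The same
argument applies to $w$.
\end{proof}

The proof of the main theorem compares two consequences of the smallness of
$E/n$. In Section~3 we show that the coefficients of $f$ away from the
boundary of $\Delta$ have comparable sizes. This forces the roots of
$f(z,\cdot)$ to spread out when $z$ leaves the unit circle. In Section~4 we
show that most of these roots must stay together.

\section{Parallelograms with a primitive side}

A side of $\Delta$ is primitive if it has lattice length $1$. For a
parallelogram with such a side, maximality forces a monomial to define a
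pencil whose real members consist of real points only.

\begin{thm}\label{parallelogram}
Let $\Delta$ be a parallelogram with a primitive side. The following are
equivalent:
\begin{description}
\item[(i)] there is $f$ with spectrum in $\Delta$ such that $s(f)=g+1$;
\item[(ii)] up to $GL_2(\ZZ)$, the vertices of $\Delta$ are $(\pm m,0)$ and
$(0,\pm1)$ for some $m\geq1$.
\end{description}
\end{thm}

\begin{proof}
Let the sides of $\Delta$ be given by the vectors $u$ and $kv$, with $u,v$
primitive and $k\geq1$, and put $A=|\det(u,v)|$. The vertices
$(\pm u\pm kv)/2$ are lattice points. Hence $k$ is odd, $u\equiv v$ modulo
$2$, and $A\geq2$. Pick's formula gives $g=k(A-1)$.

Assume (i), and let $\zeta$ be the monomial with exponent $v$. It has order
$0$ at the points at infinity of the sides parallel to $v$. Each of the two
other sides carries a single point, so the divisor of $\zeta$ is
$A(P-\sigma P)$ for some non-real point $P$.

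Let $X_+$ be the component of $X\setminus X(\RR)$ containing $P$. The function
$\zeta$ is holomorphic on $X_+$ and has modulus $1$ on its boundary. Hence
$|\zeta|<1$ on $X_+$ and $|\zeta|>1$ on $\sigma X_+$. Thus $X(\RR)$ is the
whole preimage of the unit circle. Since $X(\RR)$ is smooth, $\zeta$ has no
critical point on it, and $X(\RR)$ is an unramified covering of the circle of
degree $A$. Therefore
$$k(A-1)+1=s(f)\leq A .$$
It follows that $k=1$, and that $\zeta$ has degree $\pm1$ on every component
of $X(\RR)$.

Since $k=1$, we may exchange the roles of $u$ and $v$. So the homology class
$\gamma\in\ZZ^2$ of a component satisfies
$|\langle u,\gamma\rangle|=|\langle v,\gamma\rangle|=1$. The linear form
$\gamma$ then takes the values $\pm1$ at two opposite vertices of $\Delta$ and
vanishes at the two others. This gives (ii).

Conversely, the polygon in (ii) has $g=2m-1$. Take $f=2\cos m\theta+\cos\psi$,
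where $z=e^{i\theta}$ and $w=e^{i\psi}$. For every $\psi$ it has exactly one
zero, which is simple, in each interval $j\pi/m<\theta<(j+1)\pi/m$. Hence
$s(f)=2m$.
\end{proof}

\begin{cor}
Theorem~\ref{harnack} is not sharp in general. For example, the rectangle with
vertices $\pm(2,1)$, $\pm(1,2)$ has $g=3$, and $s(f)\leq3$ for every $f$ with
spectrum in it.
\end{cor}

\section{The size of the coefficients}

In this section $\Delta$ has size $(n,\kappa)$. The letter $C$ and the symbol
$O$ involve constants which depend only on $\kappa$.

Let $[-h,h]$ be the projection of $\Delta$ to the $y$-axis, and let $d=2h$ be
the degree of $z:X\to\PP^1$. For $|y|\leq h$, let $x^+(y)$ be the largest $x$
such that $(x,y)\in\Delta$. Let $\varphi:\Delta\to\RR$ be the least concave
function such that $\varphi(x,y)\geq\log|c_{x,y}|$ at the lattice points. It
is even, so it attains its maximum at $0$. Put
$$G(t,y)=\max_x\,\bigl(\varphi(x,y)+tx\bigr).$$
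The function $G$ is convex in $t$. In $y$ it is concave, and affine between
consecutive integers.

Write $f=\sum_y a_y(z)w^y$. When $a_h(z)a_{-h}(z)\neq0$, let $w_1,\dots,w_d$
be the roots of $f(z,\cdot)$, ordered by decreasing modulus, and put
$$F(z,h-k)=\log|a_h(z)\,w_1\cdots w_k|\qquad(0\leq k\leq d).$$
Thus $F(z,y)$ is a concave function of the integer $y$. The first lemma is a
form of the usual comparison between the Mahler measure and the height of a
polynomial; compare \cite{PR}.

\begin{lem}\label{mahler}
Let $t\in\RR$ and let $y$ be an integer with $|y|\leq h$. On the circle
$|z|=e^t$, the function $F(z,y)$ is at most $G(t,y)+Cn$, and its mean value is
at least $G(t,y)-Cn$.
\end{lem}

\begin{proof}
By Jensen's formula, $\max_y(F(z,y)+yv)$ is the mean of $\log|f(z,w)|$ over
$|w|=e^v$. For $|z|=e^t$ this is at most
$\max_y(G(t,y)+yv)+\log\#(\Delta\cap\ZZ^2)$. As this holds for every $v$, and
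$G(t,\cdot)$ is concave, the upper bound follows.

By the definition of $\varphi$, we can write
$G(t,y)=\sum_j\lambda_j(\log|c_{x_j,y_j}|+tx_j)$, a convex combination with
$\sum_j\lambda_jy_j=y$. Concavity and Vieta's formulas give
$$F(z,y)\geq\sum_j\lambda_jF(z,y_j)\geq\sum_j\lambda_j\log|a_{y_j}(z)|-d\log2 .$$
By Jensen's and Vieta's formulas applied to $a_{y_j}$, the mean of
$\log|a_{y_j}|$ over $|z|=e^t$ is at least $\log|c_{x_j,y_j}|+tx_j-Cn$.
\end{proof}

Let $Z$ be the normalization of the fibre product $X\times_{\PP^1}X$, taken
with respect to $z$, with the diagonal component removed. It has degree
$d(d-1)$ over $\PP^1$. The function
$$\rho(P,P')=w(P)/w(P')$$
is not identically $0$, $1$ or $\infty$ on any component of $Z$. The next
lemma is a length--area argument in the manner of Ahlfors' theory of covering
surfaces \cite{Ah}.

\begin{lem}\label{ahlfors}
For $R>0$, the spherical area covered by $\rho$ on the part $|z|>e^R$ of $Z$,
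counted with multiplicity, is at most $C(n^2/R+nE)$.
\end{lem}

\begin{proof}
Let $Z^\circ$ be the part $1<|z|<\infty$ of $Z$, with
$\rho^{-1}\{0,1,\infty\}$ removed. We first bound its Euler characteristic.

The pair $(z,w)$ separates the points of $X$ which are not at infinity, and
the tips lie over $|z|=1$. So the removed points and the critical points of
$z$ in this part all lie over pairs $(P,P')$ with an exceptional member. If
$P$ has ramification index $e_P$, the points of $Z$ over the pairs $(P,\cdot)$
have total ramification index at most $e_Pd$. The sum of the $e_P$ over the
exceptional points with $1<|z|<\infty$ is at most $2E$. The Riemann--Hurwitz
formula gives $-\chi(Z^\circ)\leq 8dE$.

Give $Z^\circ$ its complete metric of curvature $-1$. Let $S(t)$ be the area
of the part $|z|>e^t$, and let $\ell(t)$ be the length of its boundary. For
$t>0$ all the ends of this part are cusps, so $S(t)$ is finite. We claim that,
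for almost all $t>0$,
\begin{equation}\label{iso}
S(t)\leq B+\ell(t),\qquad B=-2\pi\chi(Z^\circ).
\end{equation}

Every component of $Z^\circ$ has a cusp over $z=\infty$. So it is a punctured
disc or has negative Euler characteristic. A punctured disc carries a vector
field of norm $1$ and divergence $1$, pointing away from the cusp. A component
with $\chi<0$ is the union of its convex core, of area $-2\pi\chi$, and of
funnels with metric $dr^2+\cosh^2r\,d\alpha^2$. On it we take the field which
vanishes on the core and equals $\tanh r\,\partial_r$ on the funnels. This
field is Lipschitz, has norm at most $1$, and has divergence $1$ on the
funnels. The divergence theorem now gives (\ref{iso}).

By the Cauchy--Schwarz inequality, $\ell(t)^2\leq-2\pi d^2S'(t)$. Hence the
derivative of $1/(S-B)$ is at least $1/(2\pi d^2)$ as long as $S>B$. It
follows that
$$S(R)\leq B+2\pi d^2/R .$$
By the Schwarz lemma, $\rho:Z^\circ\to\PP^1\setminus\{0,1,\infty\}$ does not
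increase hyperbolic area. On the target, the spherical area form is bounded by
a constant multiple of the hyperbolic one. The lemma follows.
\end{proof}

We translate this estimate into a bound on the slopes of $\varphi$.

\begin{lem}\label{slopes}
For every $R>0$ we have $\area\{|\nabla\varphi|>R\}\leq C(n^2/R+nE)$.
\end{lem}

\begin{proof}
Consider the function
$$Q(z)=2(d-1)\log|a_h(z)|+\sum_{i<j}\log\bigl(|w_i|^2+|w_j|^2\bigr).$$
Outside the zeros of $a_ha_{-h}$, it is locally the sum of a harmonic function
and of $\frac12\sum_{i\neq j}\log(1+|w_i/w_j|^2)$. So its Laplacian there is a
constant multiple of the direct image, under $z$, of the pull-back by $\rho$
of the spherical area form.

Near a zero of $a_ha_{-h}$ in $\CC^*$, the Mahler measure
$|a_h|\prod_i\max(1,|w_i|)$ is bounded away from $0$ and $\infty$. This gives,
for some local constant $C'$,
$$2(d-1)\log|a_ha_{-h}|-C'\leq Q\leq C' .$$
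Thus $Q$ is subharmonic on $\CC^*$. Since $a_ha_{-h}$ has at most $b\leq E$
zeros in $\CC^*$, the atoms of the Riesz measure of $Q$ have total mass at
most $2dE$.

Let $q(t)$ be the mean of $Q$ over $|z|=e^t$. It is convex, and derivatives in
$t$ are taken from the right. Lemma~\ref{ahlfors} gives
\begin{equation}\label{far}
q'(+\infty)-q'(R)\leq C(n^2/R+nE).
\end{equation}
On the other hand $Q=2\sum_{|y|<h}F(z,y)+O(n^2)$, where the sum is over the
integers. By Lemma~\ref{mahler},
$$q(t)=2\sum_{|y|<h}G(t,y)+O(n^2),$$
uniformly in $t$. In particular $q'(+\infty)=2\sum_{|y|<h}x^+(y)$. By
convexity,
$$2\sum_{|y|<h}\partial_tG(2R,y)\geq\frac{q(2R)-q(R)-Cn^2}{R}
\geq q'(R)-\frac{Cn^2}{R}.$$
Together with (\ref{far}), this yields
\begin{equation}\label{rows}
\sum_{|y|<h}\bigl(x^+(y)-\partial_tG(2R,y)\bigr)\leq C(n^2/R+nE).
\end{equation}

The number $x^+(y)-\partial_tG(2R,y)$ is the length of the slice at height $y$
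of the set $\{\partial_x\varphi<-2R\}$. It is affine in $y$ between
consecutive integers. So the area of this set exceeds the left-hand side of
(\ref{rows}) by at most $Cn$. The set $\{\partial_x\varphi>2R\}$ has the same
area, because $\varphi$ is even. Exchanging $z$ and $w$ gives the same bounds
for $\partial_y\varphi$.
\end{proof}

We can now state the main result of this section.

\begin{prop}\label{flat}
For $0<\lambda<1$ there are $\varepsilon>0$ and $C_\lambda$, depending only on
$\kappa$ and $\lambda$, with the following property. If $E\leq\varepsilon n$,
then
$$\varphi(0)-C_\lambda n\leq\varphi\leq\varphi(0)\quad\text{on }\lambda\Delta .$$
\end{prop}

\begin{proof}
Let $m\in\lambda\Delta$, and suppose that $N=\varphi(0)-\varphi(m)>0$. By
concavity, there is a half-plane, with $m$ on its boundary, in which
$\varphi\leq\varphi(m)$. Let $m'$ be a point of $\Delta$ in this half-plane at
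which $\varphi$ is differentiable. Then
$\varphi(0)\leq\varphi(m')-\langle\nabla\varphi(m'),m'\rangle$, and so
$|\nabla\varphi(m')|>N/(2\kappa n)$.

The polygon $\Delta$ contains the disc of centre $m$ and radius
$(1-\lambda)n$. Lemma~\ref{slopes} gives
$$\frac\pi2(1-\lambda)^2n^2\leq C\bigl(n^3/N+\varepsilon n^2\bigr).$$
For $\varepsilon$ small enough, this bounds $N/n$.
\end{proof}

\section{Pairs of sheets}

A branched covering of a disc with few critical points consists mostly of
single sheets. Our curve has many critical points, but nearly all of them are
tips. We show that it then consists mostly of single sheets and of double
sheets of a special kind. Following a pair of conjugate roots from one oval to
the next along a pencil is a classical device, see Fiedler \cite{Fi}.

For $L>0$, let $D_L=\{\tau\in\CC:|\tau|<L\}$.

\begin{defn}
A pair over $D_L$ consists of two holomorphic functions $\gamma,\beta$ on
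$D_L$ such that $\gamma$ omits the value $0$, and $\beta$ omits the values $0$
and $-1$. Its values at $\tau$ are the roots of
$$w^2-\bigl(4\beta(\tau)^2-2\bigr)\gamma(\tau)\,w+\gamma(\tau)^2 .$$
Two pairs are disjoint if they have no common value at any $\tau\in D_L$.
\end{defn}

A single holomorphic function without zeros is the value of a pair with
$\beta=1$.

Fix $\theta\in\RR$ and $L\geq2$, and put
$$Y=\{(\tau,P)\in D_L\times X:\ z(P)=e^{i(\theta+\tau)}\}.$$
This is a branched covering of $D_L$ of degree $d$, with real structure
$\sigma(\tau,P)=(\bar\tau,\sigma P)$. A point of $Y$ is called exceptional, or
a tip, if its image in $X$ is.

\begin{prop}\label{blocks}
There are pairwise disjoint subsets $Y_1,\dots,Y_r$ of $Y$, each a union of
connected components, such that:
\begin{description}
\item[(i)] their total degree over $D_L$ is at least $d-4LE$;
\item[(ii)] each $Y_k$ is $\sigma$-invariant, has degree $1$ or $2$, and
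contains no exceptional point;
\item[(iii)] the values of $w$ on the fibres of $Y_k$ are the values of a pair
over $D_L$, and these $r$ pairs are disjoint.
\end{description}
\end{prop}

\begin{proof}
Let $I=(-L,L)$ and let $D^+$ be the open upper half of $D_L$. There is no
critical value in a thin strip just above $I$. Number the $d$ sheets over this
strip. They extend continuously to paths $P_1,\dots,P_d:I\to Y$.

Call the index $j$ clean if the $j$-th sheet belongs to a component of degree
$1$ of the preimage of $D^+$, and neither this component nor $P_j(I)$ contains
an exceptional point. A point of $X$ has at most $L$ preimages in $Y$. All the
critical points over $D^+$ are exceptional, and a component of degree $e\geq2$
over $D^+$ contains at least $e-1\geq e/2$ of them, with multiplicity. A point
over $I$ with ramification index $e$ lies on $e$ of the paths. Hence at most
$2LE$ indices are not clean.

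Let $j$ be clean. If $P_j(I)$ is real and contains no critical point, the
sheet extends by reflection to a $\sigma$-invariant component of $Y$ of degree
$1$. We take this component as one of the $Y_k$.

Suppose now that this is not the case. The path $P_j$ can enter or leave the
real locus only at a critical point, and such a point is a tip. So all the
real points of $P_j$ lie on lifts of plain ovals. The lift of a plain oval is
made of two arcs which join its tips and project bijectively onto the same
interval. Define the companion of $P_j(\tau)$ to be $\sigma P_j(\tau)$ if
$P_j(\tau)$ is not real, and to be the point over $\tau$ of the other arc if
it is real.

Near a tip, $Y$ is a simply branched double covering, and the companion is the
other local point of the fibre. Away from the tips, the companion is not a
critical point. So the companion path coincides locally, and hence on all of
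$I$, with $P_{j'}$ for a unique index $j'\neq j$. The same rule applied to
$P_{j'}$ gives back $P_j$, so the map $j\mapsto j'$ is injective. Therefore at
most $2LE$ clean indices have a companion which is not clean.

If $j$ and $j'$ are both clean, take the union of the closures of their two
sheets over $D^+$ and of the images of these under $\sigma$. This is a union
of components of $Y$, of degree $2$, and we take it as one of the $Y_k$. This
proves (i) and (ii).

For (iii), the case of degree $1$ is clear. Let $Y_k$ have degree $2$. The sum
and the product of the two values of $w$ are holomorphic on $D_L$, and the
product has no zero. So these values are the roots of
$w^2-2\alpha\gamma w+\gamma^2$, with $\alpha,\gamma$ holomorphic and $\gamma$
without zeros. Over $I$ the set of roots is invariant under
$w\mapsto1/\bar w$. Hence $|\gamma|=1$ and $\alpha$ is real on $I$. The points
where $\alpha=\pm1$ are the projections of the tips of $Y_k$, and they belong
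to $I$.

We claim that $\alpha$ does not take both values $1$ and $-1$. Otherwise there
are $\tau_1<\tau_2$ in $I$ such that $\alpha(\tau_1)=-\alpha(\tau_2)=\pm1$ and
$|\alpha|<1$ on $(\tau_1,\tau_2)$. Over $[\tau_1,\tau_2]$ the two roots are
$\gamma e^{\pm i\arccos\alpha}$, and they describe the two arcs of a plain
oval. Going once around this oval changes $\arg w$ by $\pm2\pi$. This is
impossible, since an oval is contractible.

Changing the signs of $\alpha$ and $\gamma$ if necessary, we may assume that
$\alpha$ omits $-1$. Let $\beta$ be a holomorphic square root of
$(1+\alpha)/2$. It has no zero, and it can equal $\pm1$ only where $\alpha=1$,
hence only on $I$. If $\alpha$ does take the value $1$, then $\alpha>-1$ on
$I$, and we choose $\beta$ positive on $I$. In all cases $\beta$ omits $-1$,
so $(\gamma,\beta)$ is a pair.

Finally, the pairs are disjoint because the $Y_k$ are disjoint and $(z,w)$
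separates the points of $X$ which are not at infinity.
\end{proof}

The next proposition says that disjoint pairs over a large disc cannot drift
apart.

\begin{prop}\label{together}
For all $M,T>0$ there is $L>\max(T,2)$ with the following property. Consider
two disjoint pairs over $D_L$ whose values at $0$ all satisfy
$\bigl|\log|w|\bigr|\leq M$. Then, for $|\tau|\leq T$, any two of their four
values $w,w'$ at $\tau$ satisfy
$$\bigl|\log|w/w'|\bigr|\leq 2M+1 .$$
\end{prop}

\begin{proof}
Suppose that $(\gamma_\nu,\beta_\nu)$ and
$(\tilde\gamma_\nu,\tilde\beta_\nu)$ are counterexamples over $D_{L_\nu}$,
with $L_\nu\to\infty$. We pass to subsequences freely. The values of
$(\gamma,\beta)$ are $\gamma\mu^{\pm1}$, where $\mu+\mu^{-1}=4\beta^2-2$. So
$\beta_\nu(0)$ and $\tilde\beta_\nu(0)$ are bounded, and
$\rho_\nu=\gamma_\nu/\tilde\gamma_\nu$ satisfies
$\bigl|\log|\rho_\nu(0)|\bigr|\leq2M$.

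By Montel's theorem, $\beta_\nu$ and $\tilde\beta_\nu$ converge locally
uniformly to entire functions. By the theorems of Hurwitz and Picard, the
limits are constants $\beta_\infty$ and $\tilde\beta_\infty$.

The product over the four choices of signs
$$\Phi(\rho,\beta,\tilde\beta)=\prod\bigl(\rho\,\mu^{\pm1}-\tilde\mu^{\pm1}\bigr)$$
is a polynomial in $\rho,\beta,\tilde\beta$. As a polynomial in $\rho$ it is
monic of degree $4$, with constant term $1$. Since the pairs are disjoint,
$\Phi(\rho_\nu,\beta_\nu,\tilde\beta_\nu)$ has no zero.

Suppose that $\rho_\nu(\tau_\nu+\varepsilon_\nu\tau)$ converges locally
uniformly to a non-constant entire function $\rho$, with $\tau_\nu$ bounded
and $0<\varepsilon_\nu\leq1$. By Hurwitz's theorem, neither $\rho$ nor
$\Phi(\rho,\beta_\infty,\tilde\beta_\infty)$ has a zero. So $\rho$ omits two
values, which contradicts Picard's theorem. By Zalcman's lemma \cite{Za}, the
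sequence $\rho_\nu$ is therefore normal on every disc. The case $\tau_\nu=0$,
$\varepsilon_\nu=1$ shows that its limit is a constant, and this constant is
not zero.

The largest of the numbers $\bigl|\log|w/w'|\bigr|$ is a continuous function
of $(\rho,\beta,\tilde\beta)\in\CC^*\times\CC^2$. So it converges to a
constant, uniformly on $|\tau|\leq T$. It is at most $2M$ at $\tau=0$, which
is a contradiction.
\end{proof}

\section{Polygons with few boundary points}

We combine the two previous sections.

\begin{thm}\label{main}
For every $\kappa\geq1$ there is $c>0$ with the following property. Let
$\Delta$ be a polygon of size $(n,\kappa)$ with at most $cn$ lattice points on
its boundary. Then every real trigonometric polynomial $f$ with spectrum in
$\Delta$ satisfies
$$p(f)\leq g(\Delta)-cn .$$
\end{thm}

\begin{proof}
Suppose that the theorem fails for some $\kappa$. By Lemma~\ref{count}, there
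is a sequence of polygons $\Delta$ of size $(n,\kappa)$, and of polynomials
$f$, such that $E/n\to0$. In particular $n\to\infty$. We omit the index of the
sequence, and all the estimates below hold for its terms of large enough
index. We may assume that $\Delta/n$ converges to a centrally symmetric convex
body $\Omega$.

Apply a fixed element of $GL_2(\ZZ)$ so that $\Omega$ is not a parallelogram
with two horizontal sides. This preserves $g$, $b$ and $p(f)$, and changes $n$
and $\kappa$ by bounded factors. By Lemma~\ref{count} we still have
$E/n\to0$.

Let $[-\eta_0,\eta_0]$ be the projection of $\Omega$ to the $y$-axis, so that
$h/n\to\eta_0$. Let $x=\xi(y)$ be the right-hand boundary of $\Omega$. The
concave function $\xi$ is not affine, by the symmetry of $\Omega$ and our
choice of coordinates. So there are equally spaced points
$\eta_1<\eta_2<\eta_3$ in $(-\eta_0,\eta_0)$, and $\delta>0$, such that
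$$2\xi(\eta_2)-\xi(\eta_1)-\xi(\eta_3)>2\delta$$
and $(\xi(\eta_2)-\delta,\eta_2)$ is interior to $\Omega$. Choose also
$0<\eta_4<\eta_5<\eta_0$ such that
\begin{equation}\label{margin}
2(\eta_0-\eta_4)<\eta_0-\max(|\eta_1|,|\eta_3|).
\end{equation}
Let $y_1,\dots,y_5$ be integers with $y_i/n\to\eta_i$ and
$y_3-y_2=y_2-y_1$. Fix $T>0$. The constants $C_1,C_2,C_3$ and $M$ below depend
on the previous choices, but not on $T$ or on the term of the sequence.

\medskip\noindent
{\it Claim 1: there is $\theta\in\RR$ such that at least $2y_4$ roots of
$f(e^{i\theta},\cdot)$ satisfy $\bigl|\log|w|\bigr|\leq M$, and such that at
$z_T=e^{T+i\theta}$ we have}
\begin{equation}\label{lower}
2F(z_T,y_2)-F(z_T,y_1)-F(z_T,y_3)\geq(\delta'T-C_3)\,n,
\end{equation}
{\it where $\delta'=\frac12\bigl(2\xi(\eta_2)-\xi(\eta_1)-\xi(\eta_3)\bigr)-\delta>0$.}

For all $y$ and all $t\geq0$ we have $G(t,y)\leq\varphi(0)+tx^+(y)$. There is
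a fixed $\lambda<1$ such that $\lambda\Delta$ contains the point
$(x^+(y_2)-\delta n,y_2)$ and meets the lines $y=\pm y_5$.
Proposition~\ref{flat} gives
$$G(T,y_2)\geq\varphi(0)+T\bigl(x^+(y_2)-\delta n\bigr)-C_1n,\qquad
G(0,\pm y_5)\geq\varphi(0)-C_1n .$$
By Lemma~\ref{mahler}, the function $G(t,y)+Cn-F(e^{t+i\theta},y)$ of $\theta$
is non-negative and has mean at most $2Cn$. Add these functions for
$(t,y)=(T,y_2)$, $(0,y_5)$ and $(0,-y_5)$. We find $\theta$ such that
$a_ha_{-h}$ vanishes neither at $e^{i\theta}$ nor at $z_T$, and such that
$F(e^{t+i\theta},y)\geq G(t,y)-C_2n$ in all three cases. The upper bound of
Lemma~\ref{mahler} at $y_1$ and $y_3$ now gives (\ref{lower}).

On $[-y_5,y_5]$, the concave function $F(e^{i\theta},\cdot)$ lies between
$\varphi(0)-(C_1+C_2)n$ and $\varphi(0)+Cn$. Since
$(y_5-y_4)/n\to\eta_5-\eta_4>0$, its $2y_4$ successive differences on
$[-y_4,y_4]$ are bounded by a constant $M$. Up to sign, these differences are
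the logarithms of the moduli of $2y_4$ roots. This proves Claim~1.

\medskip\noindent
{\it Claim 2: for this $\theta$ we have}
\begin{equation}\label{upper}
2F(z_T,y_2)-F(z_T,y_1)-F(z_T,y_3)\leq(2M+1)\,h .
\end{equation}

Let $L$ be given by Proposition~\ref{together} for $M$ and $T$, and apply
Proposition~\ref{blocks}. Keep those $Y_k$ which have a value with
$\bigl|\log|w|\bigr|\leq M$ at $\tau=0$. As $Y_k$ is $\sigma$-invariant and
has degree at most $2$, all its values at $0$ then satisfy this bound. By
Claim~1, the $Y_k$ that we keep have total degree at least $2y_4-4LE$.

Apply Proposition~\ref{together} to any two of them at $\tau=-iT$, which
corresponds to $z=z_T$. Let $w_1,\dots,w_d$ be the roots of $f(z_T,\cdot)$,
ordered by decreasing modulus. We obtain an interval $J$ of length $2M+1$
which contains all the numbers $\log|w_k|$, with at most $2(h-y_4)+4LE$
exceptions.

Now $L$ is fixed and $E/n\to0$. By (\ref{margin}), the number of exceptions is
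less than $h-\max(|y_1|,|y_3|)$. Since the roots are ordered, it follows that
$\log|w_k|\in J$ for $h-y_3<k\leq h-y_1$. The left-hand side of (\ref{upper})
equals
$$\sum_{k=h-y_3+1}^{h-y_2}\log|w_k|-\sum_{k=h-y_2+1}^{h-y_1}\log|w_k| .$$
The two sums have the same number $y_3-y_2\leq h$ of terms. This proves
Claim~2.

\medskip
Divide (\ref{lower}) and (\ref{upper}) by $n$ and pass to the limit. We get
$\delta'T-C_3\leq(2M+1)\eta_0$ for every $T>0$, which is absurd.
\end{proof}

The theorem applies to the functions whose frequencies are bounded in
Euclidean norm.

\begin{cor}\label{disc}
Let $\Delta_R$ be the convex hull of the lattice points of the disc
$x^2+y^2\leq R^2$. There is $c>0$ such that, for $R$ large enough, every real
trigonometric polynomial with spectrum in this disc has at most
$g(\Delta_R)-cR$ ovals.
\end{cor}

\begin{proof}
The polygon $\Delta_R$ contains the disc of radius $R-\sqrt2$. So it has size
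$(R/2,2)$ for large $R$, and its sides have length $O(R^{1/2})$. There are
$O(R^{1/3})$ sides whose primitive direction vector has length at most
$R^{1/6}$, and they contain $O(R^{5/6})$ lattice points in total. The other
sides also contain $O(R^{5/6})$ lattice points, because the perimeter is at
most $2\pi R$. Hence $b(\Delta_R)=o(R)$, and Theorem~\ref{main} applies.
\end{proof}

The obstruction does not disappear when a polygon is replaced by a large
multiple.

\begin{cor}\label{multiples}
There is a lattice square $\Delta$ such that, for every integer $m\geq1$,
every real trigonometric polynomial with spectrum in $m\Delta$ has at most
$g(m\Delta)-4m$ ovals.
\end{cor}

\begin{proof}
Let $c$ be the constant of Theorem~\ref{main} for $\kappa=2$, and let
$k\geq8/c$ be an even integer. Let $\Delta$ have vertices $\pm(k,1)$ and
$\pm(-1,k)$. Its sides are primitive, since $k-1$ and $k+1$ are coprime. Thus
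$m\Delta$ has size $(n,2)$ with $n=mk/2$, and $b(m\Delta)=4m\leq cn$.
\end{proof}

\begin{rema}
The hypothesis on $b$ in Theorem~\ref{main} has the right order of magnitude.
The square $[-n,n]^2$ has $b=8n$. By Theorem~\ref{split} and the Cayley
transform, it carries trigonometric polynomials with at least $g$ ovals.
\end{rema}

\begin{rema}\label{limits}
Theorem~\ref{parallelogram} concerns all the components, while
Theorem~\ref{main} concerns the contractible ones. Contractibility is used in
Proposition~\ref{blocks}, to show that $\alpha$ omits one of the values
$\pm1$. For the polygons of Theorem~\ref{main}, we obtain that a curve with
$g+1$ components must have more than $cn$ non-contractible components. We have
not been able to exclude such curves. So the complete list of the polygons for
which Theorem~\ref{harnack} is sharp remains unknown. Our proof also gives no
explicit value for $c$.
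\end{rema}

\begin{thebibliography}{99}

\bibitem{Ah} L. Ahlfors, Zur Theorie der \"Uberlagerungsfl\"achen, Acta Math.
65 (1935), 157--194.

\bibitem{Ar} V. I. Arnold, Topological classification of trigonometric
polynomials related to the affine Coxeter group $\tilde A_2$, Proc. Steklov
Inst. Math. 258 (2007).

\bibitem{Be} B. Bertrand, Asymptotically maximal families of hypersurfaces in
toric varieties, Geom. Dedicata 118 (2006), 49--70.

\bibitem{De} C. Delaunay, Real structures on smooth compact toric surfaces,
in: Topics in algebraic geometry and geometric modeling, Contemp. Math. 334,
Amer. Math. Soc., 2003.

\bibitem{Fi} T. Fiedler, Pencils of lines and the topology of real algebraic
curves, Math. USSR-Izv. 21 (1983), 161--170.

\bibitem{GH} B. H. Gross, J. Harris, Real algebraic curves, Ann. Sci. \'Ecole
Norm. Sup. (4) 14 (1981), 157--182.

\bibitem{Ha} A. Harnack, \"Uber die Vieltheiligkeit der ebenen algebraischen
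Curven, Math. Ann. 10 (1876), 189--198.

\bibitem{Kh} A. G. Khovanskii, Newton polyhedra and the genus of complete
intersections, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem{Kl} F. Klein, \"Uber eine neue Art von Riemann'schen Fl\"achen
(zweite Mittheilung), Math. Ann. 10 (1876), 398--416.

\bibitem{IV} I. Itenberg, O. Viro, Patchworking algebraic curves disproves the
Ragsdale conjecture, Math. Intelligencer 18 (1996), no. 4, 19--28.

\bibitem{Mi} G. Mikhalkin, Real algebraic curves, the moment map and amoebas,
Ann. of Math. (2) 151 (2000), 309--326.

\bibitem{PR} M. Passare, H. Rullg{\aa}rd, Amoebas, Monge--Amp\`ere measures,
and triangulations of the Newton polytope, Duke Math. J. 121 (2004), 481--507.

\bibitem{Za} L. Zalcman, A heuristic principle in complex function theory,
Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
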